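# Constant-Time Probabilistic Cellular Automata via Coin Copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** A PACA is a one-dimensional cellular automaton whose cells toss coins and which accepts when all cells are accepting at once. Modanese proved that constant-time PACAs with one-sided error can be made deterministic. He also proved that the languages of constant-time PACAs with two-sided error include $\mathsf{LLT}_{\cup\cap}$, the closure of the locally linearly testable languages under union and intersection, and form a proper subclass of the locally threshold testable languages. We give a short proof of both theorems. It consists of one lemma, which copies coin tosses from one input to another, and one automaton. The proof also shows that the two-sided error class is exactly $\mathsf{LLT}_{\cup\cap}$.

## 1 Introduction

A cellular automaton that runs for a constant number of steps shows each cell only a bounded part of the input. If acceptance requires the agreement of all cells, the automaton can still check that certain patterns occur nowhere. Sommerhalder and van Westrhenen [9] showed that such deterministic automata accept exactly the finite unions of strictly locally testable languages.

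Randomness adds a limited ability to count. For instance, a constant-time automaton with two-sided error can check that its input contains at most one $1$. The main contribution of Modanese [7] is a pair of theorems that delimit this ability. We derive both from a single principle: an accepted input remains accepted if its local patterns are made less frequent.

### 1.1 The Model

We use the model of [7], restricted to constant time.

**Definition 1 (PACA, DACA).** A *PACA* has a finite state set $Q$, an input alphabet $\Sigma\subseteq Q$, accepting states $A\subseteq Q$, and two local transition functions
$$\delta_0,\delta_1\colon (Q\cup\{\bot\})\times Q\times(Q\cup\{\bot\})\to Q,$$
where $\bot\notin Q$ is the boundary symbol. On input $w=w_0\cdots w_{n-1}\in\Sigma^+$ there are $n$ cells, and cell $i$ starts in state $w_i$. In each step, every cell tosses an independent fair coin $c$ and applies $\delta_c$ to the states of its left neighbor, itself, and its right neighbor. A missing neighbor is read as $\bot$.

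The PACA *accepts in step $t$* if all cells are in $A$ after $t$ steps, and it *accepts* if this happens for some $t\ge 0$. It is *constant-time*, with time bound $T\ge1$, if every accepting computation accepts in some step $t<T$. A *DACA* is a PACA with $\delta_0=\delta_1$.

**Definition 2 (Error).** A PACA $C$ accepts a language $L=L(C)\subseteq\Sigma^+$

- with *one-sided error* if it accepts each word in $L$ with probability at least $1/2$ and each other word with probability $0$;
- with *two-sided error* if it accepts each word in $L$ with probability at least $2/3$ and each other word with probability at most $1/3$.

### 1.2 Results

**The characterization of constant time.** We reprove the following two theorems. The language classes are defined in Section 4.2.1.

**Theorem 3 (Modanese [7]).** *Every language accepted by a constant-time PACA with one-sided error is accepted by a constant-time DACA.*

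**Theorem 4 (Modanese [7]).** *Let $\mathcal B$ be the class of languages accepted by constant-time PACAs with two-sided error. Then $\mathsf{LLT}_{\cup\cap}\subseteq\mathcal B\subsetneq\mathsf{LTT}$.*

Determining $\mathcal B$ exactly is posed as an open problem in [7]. Our route to Theorem 4 solves it. Informally, a language is *monotone* if membership is preserved when the number of cells seeing each local pattern does not increase (Definition 6).

**Theorem 5.** *For $L\subseteq\Sigma^+$, the following are equivalent:*

1. *$L\in\mathcal B$.*
2. *$L$ is monotone.*
3. *$L\in\mathsf{LLT}_{\cup\cap}$.*

**What is simpler.** The only earlier proof we know is that of [7]. It obtains $\mathcal B\subseteq\mathsf{LTT}$ by computing acceptance probabilities. These are factored over groups of dependent cells, converted into linear constraints, and combined by inclusion–exclusion over sets of time steps. For $\mathsf{LLT}_{\cup\cap}\subseteq\mathcal B$, it rounds real weights to values realizable with coins, reduces the error by a majority simulation and the Chernoff bound, and constructs automata for union and intersection. Theorem 3 and the strictness of the inclusion each have a further, separate argument.

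We only *compare* the acceptance probabilities of two inputs, by running the automaton on one with coins copied from the other. This handles all time steps together and covers both kinds of error. In the opposite direction, a single automaton serves for both theorems. It needs no rounding, amplification, or closure constructions. The only external result we use is Dickson's lemma.

**Origin of the ideas.** Our unsafe cells and their clusters are variants of the critical cells and groups of [7], and the independence estimate in Step 1 of Lemma 8 also appears there. A similar estimate is used for randomized distributed decision by Fraigniaud, Korman, and Peleg [4], and on paths by Fraigniaud, Korman, Parter, and Peleg [3]. Lemma 8 is a probabilistic counterpart of the locality lemma for deterministic automata in [6], from which we also take our separating language.

Trying one local test per time step is the standard way to accept a union [6, 9]. Our random labels generalize the automaton of [7] for "at most one $1$". Comparing structures by counting neighborhoods goes back to Hanf [5], and closely related languages defined by lower bounds on infix counts were studied by Pin [8].

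### 1.3 Organization

Section 2 fixes notation. Section 3 proves the copying lemma and constructs the automaton. Section 4 deduces the three theorems, and Section 5 lists two remaining questions.

## 2 Preliminaries

We write $[n]=\{0,\dots,n-1\}$. As in [7], inputs are nonempty and no language contains the empty word. The number of occurrences of $m$ as an infix of $w$ is $|w|_m$. The prefix and suffix of $w$ of length $\ell$ are $p_\ell(w)$ and $s_\ell(w)$; both equal $w$ if $|w|<\ell$. We refer to the positions of a word as its cells.

For $r\ge1$, the *$r$-view* of cell $i$ of $w$ is the word $w_{i-r}\cdots w_{i+r}$, where $w_j=\bot$ for $j\notin[|w|]$. Let $V_r$ be the finite set of all $r$-views. For $m\in V_r$, let $\#_m(w)$ be the number of cells of $w$ with $r$-view $m$.

**Definition 6 (Monotone language).** An *$r$-map* from $u$ to $v$ sends each cell of $u$ to a cell of $v$ with the same $r$-view. We write $u\preceq_r v$ if there is an injective $r$-map from $u$ to $v$ or, equivalently, if $\#_m(u)\le\#_m(v)$ for all $m\in V_r$. A language $L$ is *$r$-monotone* if $v\in L$ and $u\preceq_r v$ imply $u\in L$. It is *monotone* if it is $r$-monotone for some $r$.

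Every $(r+1)$-map is an $r$-map, so an $r$-monotone language is also $(r+1)$-monotone. Any two monotone languages are therefore $r$-monotone for a common $r$, and so are their union and intersection.

**Lemma 7 (Dickson [2]).** *Every set $X\subseteq\mathbb N_0^d$ has a finite subset $X_0$ such that each vector of $X$ is componentwise at least some vector of $X_0$.*

## 3 Fundamentals

### 3.1 Copying Coins

**Lemma 8.** *For every constant-time PACA $C$ there is an $r\ge1$ with the following property. Suppose $C$ accepts $v$ with probability at least $1/2$, and let $\varphi$ be an $r$-map from $u$ to $v$. Then $C$ accepts $u$ with positive probability. If $\varphi$ is injective, this probability is greater than $1/3$.*

The idea is as follows. A step in which many cells might object contributes almost nothing to the acceptance of $v$. In the other steps, only boundedly many cells matter. They form clusters small enough to fit inside one view, so every cluster of $u$ can find a twin in $v$ and use its coins.

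*Proof.* Let $T$ be the time bound of $C$, and put $D=2T+1$. We let $C$ run for $T$ steps whether or not it has already accepted, so each cell tosses $T$ coins.

The *window* of cell $i$ consists of the cells at distance at most $T$ from $i$. The state of $i$ in step $t\in[T]$ is determined by its $T$-view and the at most $TD$ coins in its window, by a rule that is the same for all cells and inputs.

Call a cell *unsafe in step $t$* if some outcome of the coins makes it non-accepting in step $t$. This property depends only on $t$ and the cell's $T$-view. Such a cell is non-accepting in step $t$ with probability at least $2^{-TD}$. Choose $k$ with $(1-2^{-TD})^k<1/(6T)$, and set
$$N=kDT,\qquad r=(2N+1)T.$$

**Step 1: Discarding steps.** Let $S\subseteq[T]$ be the set of steps in which $v$ has fewer than $kD$ unsafe cells. If $t\in[T]\setminus S$, then some $k$ cells that are unsafe in step $t$ have positions congruent modulo $D$. Their windows are disjoint, so their states are independent. Hence $C$ accepts $v$ in step $t$ with probability less than $1/(6T)$. By a union bound,
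$$\Pr[\,C\text{ accepts }v\text{ in some step of }S\,]>\tfrac12-\tfrac16=\tfrac13. \tag{1}$$

**Step 2: Matching clusters.** In both $u$ and $v$, *mark* every cell that is unsafe in some step of $S$. The word $v$ has at most $N$ marked cells. Two marked cells of the same word are *linked* if their distance is at most $2T$, and a *cluster* is a connected component under this relation. The *zone* of a cluster is the union of the windows of its cells. Distinct clusters of a word have disjoint zones.

Let $K$ be a cluster of $u$, let $i=\min K$, and let $j=\varphi(i)$. We claim that the translate $K'=K+(j-i)$ is a cluster of $v$, and that corresponding cells of $K$ and $K'$ have the same $T$-view.

The $r$-views of $i$ and $j$ agree. So for $|d|\le r-T=2NT$, the positions $i+d$ of $u$ and $j+d$ of $v$ either both lie outside their words or are cells with the same $T$-view. In particular, one is marked exactly when the other is. Thus $j$ is marked and belongs to a cluster $J$ of $v$.

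Since $|J|\le N$, all of $J$ lies within distance $2(N-1)T$ of $j$. The range $|d|\le 2NT$ therefore covers $J$ and every position within distance $2T$ of $J$. It follows that $J+(i-j)$ is a connected set of marked cells of $u$ which contains $i$ and is linked to no further marked cell. This set is $K$, which proves the claim.

**Step 3: Copying.** Toss the coins for $v$. For each cluster $K$ of $u$, give every cell in the zone of $K$ the coins of the corresponding cell in the zone of $K'$. This is well defined: the zones in $u$ are disjoint, and by the claim the zone of $K'$ is a translate of the zone of $K$. Give all other cells of $u$ fresh coins.

Suppose $C$ accepts $v$ in a step $t\in S$. Each unmarked cell of $u$ is accepting in step $t$, whatever the coins are. Each marked cell of $u$ has the same $T$-view and the same coins in its window as a cell of $v$, so it is accepting in step $t$ too. Hence $C$ accepts $u$. By (1), this happens for at least one outcome of the coins, so $C$ accepts $u$ with positive probability.

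Now let $\varphi$ be injective. Since $\min K'=\varphi(\min K)$, distinct clusters $K$ have distinct clusters $K'$, and these have disjoint zones. No coin of $v$ is copied twice, so the coins given to $u$ are independent and fair. By (1), $C$ accepts $u$ with probability greater than $1/3$. ∎

Step 1 cannot be omitted. If every cell accepts with probability $1/2$ in step 1 and surely in step 2, then every input is accepted, yet all cells are unsafe in step 1. The same example shows that the bound on critical cells in the arXiv version of [7], stated there for all steps of positive acceptance probability, needs a restriction of this kind.

### 3.2 The Tester

Fix $r\ge1$ and $b\ge0$. A *labeling* of a word assigns a label from $\{0,1\}^b$ to each cell. The *token* of a cell is the pair consisting of its $r$-view and its label.

**Lemma 9.** *For every $L\subseteq\Sigma^+$, $r\ge1$, and $b\ge0$, there is a constant-time PACA $M(L,r,b)$ that behaves as follows. It labels its input uniformly at random. It accepts if and only if some labeled word $v\in L$ contains all tokens that occur in the input. For $b=0$ it is a DACA.*

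*Proof.* There are finitely many tokens, so the labeled words of $L$ have only finitely many different token sets $G_1,\dots,G_g$. Each cell keeps a bounded step counter. Up to step $r+b$ it is non-accepting, gathers its $r$-view from its neighbors, and stores $b$ coins as its label. In step $r+b+h$, for $1\le h\le g$, it is accepting exactly if its token lies in $G_h$. Afterwards it is non-accepting forever. Finitely many states suffice, and no coins are used if $b=0$. ∎

The tester accepts every word of $L$ with certainty, since $v$ may be the labeled input itself.

## 4 The Constant-Time Classes

### 4.1 Characterization of One-Sided Error PACA

*Proof of Theorem 3.* Let $C$ be a constant-time PACA that accepts $L$ with one-sided error, and take $r$ from Lemma 8. The DACA $M(L,r,0)$ accepts every word of $L$. If it accepts $u$, then some $v\in L$ contains all $r$-views of $u$, so there is an $r$-map from $u$ to $v$. By Lemma 8, $C$ accepts $u$ with positive probability, and hence $u\in L$. ∎

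*Remark.* The theorem does not specify a time bound, but the bound $2^{O(T^2)}$ of the construction in [7] is easily recovered. For $t\in[T]$, let $G_t$ consist of the $r$-views of all words that have fewer than $kD$ unsafe cells in step $t$ and are accepted in that step with positive probability. Let the tester try only these $T$ sets. By (1), it accepts every word of $L$.

Conversely, let all $r$-views of $u$ lie in $G_t$, and put $S=\{t\}$. Apply Step 2 to each cluster of $u$ separately, using a word that contributed the view of its leftmost cell to $G_t$. Copy the coins from a computation that accepts this word in step $t$. As in Step 3, $C$ then accepts $u$, so $u\in L$. The time bound is $r+T+1$, which is $2^{O(T^2)}$ for the least admissible $k$.

### 4.2 Characterization of Two-Sided Error PACA

#### 4.2.1 Local Languages

**Definition 10 ($\mathsf{LLT}$ [7]).** A language is *locally linearly testable* if it has the form
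$$\Big\{w\in\Sigma^+ \;\Big|\; p_{\ell-1}(w)\in\pi,\ \ s_{\ell-1}(w)\in\sigma,\ \ \sum_{m\in\Sigma^\ell}\alpha(m)\,|w|_m\le\theta\Big\}$$
for some $\ell\ge1$, sets $\pi,\sigma\subseteq\Sigma^{\le \ell-1}$, real weights $\alpha(m)\ge0$, and real $\theta\ge0$. These languages form the class $\mathsf{LLT}$. Its closure under finite union and intersection is $\mathsf{LLT}_{\cup\cap}$.

**Definition 11 ($\mathsf{LTT}$ [1]).** Words $u$ and $v$ are *$(\ell,\theta)$-equivalent* if $p_{\ell-1}(u)=p_{\ell-1}(v)$, $s_{\ell-1}(u)=s_{\ell-1}(v)$, and, for each $m\in\Sigma^\ell$, the numbers $|u|_m$ and $|v|_m$ are equal or both at least $\theta$. A language is *locally threshold testable*, or in $\mathsf{LTT}$, if it is a union of $(\ell,\theta)$-equivalence classes for some integers $\ell,\theta\ge1$.

Views translate directly into these terms.

**Observation 12.** *Let $m\in V_r$. If $m$ contains no $\bot$, then $\#_m(w)=|w|_m$. Otherwise $\#_m(w)$ is a function of $p_{2r}(w)$ or a function of $s_{2r}(w)$.*

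*Proof.* The first statement is immediate. A view that contains $\bot$ begins or ends with it. If $m$ begins with $\bot$, only cells $i<r$ can have view $m$, and their views are determined by $p_{2r}(w)$. The other case is symmetric. ∎

Let $L$ be $r$-monotone. Apply Lemma 7 to the vectors $(\#_m(w))_{m\in V_r}$ of the words $w\in\Sigma^+\setminus L$. This gives a finite set $Z\subseteq\Sigma^+\setminus L$ such that, for all $w\in\Sigma^+$,
$$w\notin L\iff z\preceq_r w\ \text{ for some } z\in Z. \tag{2}$$
The implication from right to left is monotonicity. Whenever we use (2), $B\ge1$ denotes an integer bounding the lengths of the words in $Z$.

#### 4.2.2 The Proof

*Proof of Theorem 5.*

**1 ⇒ 2.** Let $C$ be a constant-time PACA that accepts $L$ with two-sided error, and take $r$ from Lemma 8. If $v\in L$ and $u\preceq_r v$, then $C$ accepts $u$ with probability greater than $1/3$. Hence $u\in L$.

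**2 ⇒ 1.** Let $L$ be $r$-monotone, and choose $b$ with $2^b\ge3B^2$. The tester $M(L,r,b)$ accepts every word of $L$ with certainty.

Let $w\notin L$. By (2), there is an injective $r$-map from some $z\in Z$ to $w$. With probability at least $1-B^22^{-b}\ge2/3$, the $|z|$ cells in its image receive pairwise distinct labels, and thus distinct tokens. A labeled word $v$ containing all these tokens must carry them on distinct cells. Then $z\preceq_r v$, so $v\notin L$ by (2). In this event the tester does not accept.

**3 ⇒ 2.** Monotone languages are closed under union and intersection, so it suffices to show that a language as in Definition 10 is $\ell$-monotone. Let $\varphi$ be an injective $\ell$-map from $u$ to $v$.

The first cell of a word is the only one that sees $\bot$ immediately to its left. So $\varphi$ sends the first cell to the first cell, which gives $p_{\ell-1}(u)=p_{\ell-1}(v)$. Likewise $s_{\ell-1}(u)=s_{\ell-1}(v)$. If $m\in\Sigma^\ell$ occurs in $u$ starting at $i$, then it occurs in $v$ starting at $\varphi(i)$, so $|u|_m\le|v|_m$. The weights are non-negative, so $u$ belongs to the language whenever $v$ does.

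**2 ⇒ 3.** Let $L$ be $r$-monotone. If $Z$ is empty, then $L=\Sigma^+\in\mathsf{LLT}$. Otherwise (2) says that
$$L=\bigcap_{z\in Z}\ \bigcup_{m:\ \#_m(z)\ge1}\{w\in\Sigma^+\mid \#_m(w)\le\#_m(z)-1\}.$$
By Observation 12, each set on the right is defined by an upper bound on a single count $|w|_m$, by a condition on $p_{2r}(w)$, or by a condition on $s_{2r}(w)$. Each of these is an instance of Definition 10 with $\ell=2r+1$. ∎

*Proof of Theorem 4.* Theorem 5 gives $\mathsf{LLT}_{\cup\cap}\subseteq\mathcal B$ and shows that every $L\in\mathcal B$ is $r$-monotone for some $r$.

**Inclusion in $\mathsf{LTT}$.** Let $u$ and $v$ be $(2r+1,B)$-equivalent. By Observation 12, for every $m\in V_r$ the numbers $\#_m(u)$ and $\#_m(v)$ are equal or both at least $B$. Each $z\in Z$ has $\#_m(z)\le B$, so $z\preceq_r u$ if and only if $z\preceq_r v$. By (2), $u\in L$ if and only if $v\in L$. Thus $L\in\mathsf{LTT}$.

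**Strictness.** The language of binary words containing a $1$ is in $\mathsf{LTT}$, with $\ell=\theta=1$. For every $r$ we have $0^{2r}\preceq_r0^{2r}10^{2r}$, by matching the first $r$ cells and the last $r$ cells of the two words. So this language is not monotone, and hence not in $\mathcal B$. ∎

Increasing $b$ in the implication 2 ⇒ 1 makes the error arbitrarily small, and the tester never errs on words of $L$. Constant-time error reduction and the closure of $\mathcal B$ under union and intersection, which are ingredients of the proof in [7], thus follow from Theorem 5.

## 5 Further Directions

**The cost of the tester.** For two-sided error we made no attempt to keep the constant running time small. The tester tries every token set, and Dickson's lemma supplies no explicit value of $B$. How much time is really needed to turn a PACA with time bound $T$ into one that never errs on words of its language?

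**Beyond constant time.** The radius in Lemma 8 is $2^{O(T^2)}$, and the tester relies on there being finitely many views. Our argument therefore does not settle whether two-sided error can be reduced for general sublinear time bounds, a question raised in [7].
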